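\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Du}{\mathfrak{D}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Subject}[1]{\paragraph{#1.}}

\title{Near-Optimal Determinisation of\\ Alternating Good-for-Games Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
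We study the cost of determinising alternating good-for-games (GFG) automata.
Boker, Kuperberg, Lehtinen and Skrzypczak proved that $2^{O(nk\log nk)}$ states
suffice for parity automata with $n$ states and $k$ priorities. They asked
whether stronger acceptance conditions, or GFGness for only one of the players,
allow a doubly exponential gap.

We show that $2^n-1$ states suffice, whatever the number of priorities, and that
$2^{n-1}-1$ may be needed. For any Muller condition whose Zielonka tree has $z$
leaves, $zn2^{n-1}$ states suffice. This is optimal up to a factor $O(n)$, and it
is single exponential for Rabin, Streett and Emerson--Lei automata. The proof
also establishes the conjecture of Casares, L\"oding and Walukiewicz that layered
automata are minimal among alternating GFG parity automata.

When only the nondeterminism is required to be GFG, we show that the gap is
doubly exponential, already for coB\"uchi automata.
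\end{abstract}

\section{Introduction}

A nondeterministic automaton is \emph{good-for-games} (GFG)~\cite{HP06}, or
\emph{history-deterministic}~\cite{Col09}, if its choices can be made while the
input is being read, without losing any word of its language. Such automata can
replace deterministic ones when solving games, so a basic question is how many
states they can save. Kuperberg and Skrzypczak~\cite{KS15} showed that the saving
can be exponential for coB\"uchi automata and is at most quadratic for B\"uchi
automata. That B\"uchi automata can save any states at all was shown only
recently~\cite{CPT26}.

An alternating automaton is GFG if both its disjunctions and its conjunctions can
be resolved in this way. Boker and Lehtinen~\cite{BL19} proved that determinising
such automata costs $2^{\Theta(n)}$ states for the B\"uchi and coB\"uchi
conditions. Boker, Kuperberg, Lehtinen and Skrzypczak~\cite{BKLS20} then treated
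parity automata. For $n$ states and $k$ priorities, their construction gives a
deterministic automaton with $2^{O(nk\log nk)}$ states and the same priorities.
They left open whether the gap to deterministic automata can be doubly
exponential
\begin{itemize}
\item for alternating GFG automata with stronger conditions, such as Rabin or
Streett, and
\item for half-GFG parity automata, where only the disjunctions have to be
resolved online.
\end{itemize}

Since then, the complexity of recognising GFG parity automata has been
settled~\cite{Pra24,LP25,LPS26}. Casares, L\"oding and Walukiewicz~\cite{CLW26}
have introduced \emph{layered automata}, a subclass of alternating GFG parity
automata with canonical minimal forms. We are not aware of progress on the two
questions above, or of a $2^{O(n)}$ determinisation for an unbounded number of
priorities, even for nondeterministic GFG automata.

\Subject{Determinisation of GFG automata}
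We show that every alternating GFG parity automaton with $n$ states has an
equivalent deterministic one with at most $2^n-1$ states and the same priorities
(Theorem~\ref{thm:parity}). For an arbitrary Muller condition, we obtain a
deterministic parity automaton with at most $zn2^{n-1}$ states, where $z$ is the
number of leaves of the Zielonka tree of the condition
(Theorem~\ref{thm:muller}). We have $z\le k!$ for $k$ Rabin or Streett pairs and
for any condition on $k$ colours, so the first question has a negative answer. We
complement these bounds with lower bounds of $2^{n-1}-1$ and $z(2^{n-1}-1)$
states (Theorem~\ref{thm:lower}).

\Subject{Minimality of layered automata}
Both upper bounds come from a structure theorem (Theorem~\ref{thm:structure}). In
the parity case, it turns an alternating GFG automaton with $n$ states into a
layered automaton with at most $n$ leaves. Hence no alternating GFG parity
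automaton is smaller than the minimal layered automaton of its language
(Corollary~\ref{cor:minimal}), as conjectured in~\cite{CLW26}.

\Subject{Half-GFG automata}
The second question has a positive answer. We give half-GFG coB\"uchi automata of
size $O(m)$ over four letters, for which deterministic automata need more than
$2^{2^{m-1}}$ states, whatever their acceptance condition
(Theorem~\ref{thm:half}).

\Subject{Techniques and related work}
The construction of~\cite{BKLS20} removes alternation from an automaton and from
its dual. This uses a Safra-type construction, and it needs positional strategies
for both players, which confines it to parity conditions. We use neither. We play
arbitrary finite-memory GFG strategies against each other and restrict them until
the state of the automaton alone determines which words can still be read.

Comparing states through such ``safe languages'' is an idea from the work on
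nondeterministic coB\"uchi automata by Kuperberg and Skrzypczak~\cite{KS15} and
by Abu Radi and Kupferman~\cite{AK22}. The minimality theorem of~\cite{AK22} and
the linear complementation of GFG B\"uchi automata in~\cite{AKL24} are the
closest precursors of our structure theorem. We also use Fischer covers from
symbolic dynamics~\cite{Fis75}. Our deterministic automata adapt the breakpoint
construction~\cite{MH84} and the round-robin traversal of Zielonka
trees~\cite{Zie98,CCFL24}. Ehlers~\cite{Ehl26} similarly uses breakpoints to
determinise chains of coB\"uchi automata of total size $s$ with $3^s$ states.

\paragraph{Roadmap.}
After the definitions in Section~\ref{sec:prelim}, we prove the structure theorem
in Section~\ref{sec:structure}. Section~\ref{sec:det} derives the upper bounds,
and Section~\ref{sec:lower} proves the lower bounds. Proofs omitted from the body
are given in full in the appendix.

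\section{Preliminaries}\label{sec:prelim}

\Subject{Words and automata}
For a set $K$ of words and a finite word $u$, let $u^{-1}K=\{v\mid uv\in K\}$.
These sets are the \emph{residuals} of $K$. An \emph{alternating automaton}
$\A=(\Sigma,Q,\iota,\delta,\Gamma,\F)$ has finite sets $\Sigma$, $Q$ and $\Gamma$
of letters, states and colours, an initial state $\iota$, and an acceptance
condition $\F$. Each $\delta(q,a)$ is a positive Boolean formula, without
constants, over the atoms $\Gamma\times Q$. The automaton is
\emph{nondeterministic} if these formulas are disjunctions, and
\emph{deterministic} if they are atoms. We write $\A^q$ for $\A$ with initial
state $q$.

In a \emph{round} from $q$ on $a$, Eve resolves the disjunctions and Adam the
conjunctions of $\delta(q,a)$, until they reach an atom $(c,q')$. The round
produces the colour $c$, and the next round starts from $q'$. A \emph{play} on
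$w\in\Sigma^\omega$ is a sequence of rounds on the letters of $w$. The language
$L(\A)$ consists of the words $w$ for which Eve has a strategy that makes every
play from $\iota$ on $w$ accepting.

\Subject{Acceptance conditions}
A \emph{Muller condition} $\F$ is a family of nonempty subsets of $\Gamma$. The
\emph{status} of a nonempty set $C\subseteq\Gamma$ is \emph{accepting} if
$C\in\F$, and \emph{rejecting} otherwise. An infinite play or coloured path has
the status of the set of colours that it produces infinitely often.

In a \emph{parity} condition, $\Gamma$ is an interval of integers, called
priorities, and $C$ is accepting if $\min C$ is even. The \emph{coB\"uchi}
condition is the case $\Gamma=\{1,2\}$. A \emph{Rabin} condition is given by
pairs $(E_i,F_i)$ of sets of colours, and $C$ is accepting if for some $i$ it
avoids $E_i$ and meets $F_i$. \emph{Streett} conditions are the complements of
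Rabin conditions. \emph{Emerson--Lei} conditions are Muller conditions described
by Boolean formulas. Up to reversing the order of priorities, this model includes
that of~\cite{BKLS20}.

The \emph{children} of a nonempty $C\subseteq\Gamma$ are its maximal nonempty
subsets of the opposite status. Let $z(C)=1$ if $C$ has no child. Otherwise let
$z(C)$ be the sum of $z(D)$ over the children $D$ of $C$. Then $z(\F):=z(\Gamma)$
is the number of leaves of the \emph{Zielonka tree} of $\F$~\cite{Zie98}. The
following standard facts are proved in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:z}
If $\emptyset\ne C'\subseteq C$, then $z(C')\le z(C)$. Moreover, $z(\F)=1$ for
parity conditions, $z(\F)\le k!$ for Rabin and Streett conditions with $k$ pairs,
and always $z(\F)\le|\Gamma|!$.
\end{lemma}

\Subject{Good-for-games automata}
A strategy is \emph{online} if it depends only on the letters and moves so far,
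including the letter of the current round. The automaton $\A$ is
\emph{$\exists$-GFG}, or half-GFG, if Eve has an online strategy under which all
plays from $\iota$ on words in $L(\A)$ are accepting. It is \emph{$\forall$-GFG}
if Adam has an online strategy under which all plays from $\iota$ on words
outside $L(\A)$ are rejecting. It is \emph{GFG} if both hold. These strategies
are the winning strategies in the letter games of~\cite{BL19}. Since those are
$\omega$-regular games on finite arenas, the strategies can be chosen with finite
memory~\cite{BL69}.

\Subject{Transition systems}
All graphs are finite and directed, and may have parallel edges. A strongly
connected graph is required to have an edge. A \emph{bottom component} is a
strongly connected component that no edge leaves.

A \emph{transition system} is a graph with edges labelled by letters, in which
each vertex $p$ has at most one outgoing edge for each letter $a$. Its target is
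written $p\cdot a$. For a set $B$ of vertices, $B\cdot a$ is the set of those
$p\cdot a$ with $p\in B$ that are defined. A \emph{morphism} $\mu\colon G'\to G$
is a map on vertices such that $\mu(p)\cdot a=\mu(p\cdot a)$ whenever $p\cdot a$
is defined. It maps paths to paths, and a path of $G'$ is a \emph{lift} of its
image.

\Subject{Layered automata}
We use the following presentation of the model of~\cite{CLW26}.

\begin{definition}\label{def:layered}
A \emph{layered automaton} $\B$ is a sequence $T_h,\dots,T_d$ of transition
systems, its \emph{layers}, with morphisms $T_{i+1}\to T_i$. In $T_h$ all
transitions are defined, and all vertices are reachable from an initial vertex.

An infinite path of $T_i$ is \emph{maximal} if $i=d$ or none of its suffixes
lifts to $T_{i+1}$. It is a \emph{witness} for $w\in\Sigma^\omega$ if it is
maximal and its image in $T_h$ is a suffix of the run of $T_h$ on $w$. We call
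$\B$ \emph{consistent} if, for each word, all witnesses lie in layers of the same
parity. Then $L(\B)$ is the set of words whose witnesses lie in even layers.
\end{definition}

Every word has a witness, obtained by lifting suffixes of its run for as long as
possible. In~\cite{CLW26} the first layer is always $T_1$. One reaches this form
by shifting the indices by an even number and, if necessary, duplicating the
first layer.

The vertices of all layers are called \emph{nodes}. The morphisms are the parent
map of a forest, whose roots are the vertices of $T_h$. We use the words leaf,
branch, ancestor and descendant for this forest, and a node counts as its own
ancestor and descendant. A \emph{block} is a connected component of a layer,
ignoring the direction of edges. For a non-root node $p$, let $b(p)$ be the
number of other nodes with the same parent and the same block as $p$. The
\emph{width} of $\B$ is the largest sum of the numbers $b(p)$ along a branch.

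\section{From Alternating GFG Automata to Layered Automata}\label{sec:structure}

This section proves the structure theorem on which both upper bounds rest.

\begin{theorem}\label{thm:structure}
Let $\A$ be an alternating GFG automaton with $n$ states and Muller condition
$\F$. There is a consistent layered automaton for $L(\A)$ with at most
$n\,z(\F)$ leaves and width at most $n-1$. If $\A$ is a parity automaton, the
indices of the layers are priorities of $\A$.
\end{theorem}

We build the layers one after another and attach to each node a nonempty set of
states of $\A$. The difficulty is to keep the sets of different siblings from
overlapping too much.

\subsection{Duels}

Call a transition system \emph{signed} if each of its infinite paths is declared
\emph{positive} or \emph{negative}, in such a way that a path has the same sign
as its suffixes. Given a morphism into a signed system, we give each path the
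sign of its image. Our starting point is the system $R$ whose vertices are the
finitely many residuals of $L(\A)$, with $K\cdot a=a^{-1}K$. A path of $R$ from
$K$ labelled by $w$ is positive if $w\in K$.

The next definition records what happens when two GFG strategies play against
each other. One should think of $X$ and $Y$ as the memory configurations of Eve
and Adam.

\begin{definition}\label{def:duel}
A \emph{duel} $\Du$ over a signed system $G$ consists of a nonempty set
$P\subseteq Q$, a map $\lambda$ from $P$ onto the vertices of $G$, finite sets
$X$ and $Y$ with surjections $\st\colon X\to P$ and $\st\colon Y\to P$, and an
outcome function. Whenever $\st(x)=\st(y)=q$ and $e$ is an edge of $G$ leaving
$\lambda(q)$, this function gives
\[
 \out(x,y,e)=(c,x',y')\in\Gamma\times X\times Y,
\]
where $\st(x')=\st(y')$ and $\lambda(\st(x'))$ is the target of $e$.

Each outcome contributes an edge $x\xrightarrow{e,c}x'$ to \emph{Eve's graph} on
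$X$, and an edge $y\xrightarrow{e,c}y'$ to \emph{Adam's graph} on $Y$. The
\emph{trace} of a path in either graph is its sequence of labels $e$, which is a
path of $G$. We require that
\begin{itemize}
\item[(E)] every infinite path of Eve's graph with a positive trace is accepting;
\item[(A)] every infinite path of Adam's graph with a negative trace is
rejecting.
\end{itemize}
\end{definition}

Note that \emph{every} $x$ can be matched with \emph{every} $y$ of the same
state, even if the two arose from different histories. The definition is
symmetric under exchanging the players, the signs and the statuses.

\begin{lemma}\label{lem:initial}
If $\A$ is GFG, then there is a duel over $R$.
\end{lemma}

The duel consists of those configurations of two finite-memory GFG strategies
from which they are still winning. See Appendix~\ref{app:structure}.

\subsection{Decomposing a Duel}

The following proposition produces one layer from the previous one.

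\begin{proposition}\label{prop:step}
Let $\Du$ be a duel over $G$ whose colours lie in a nonempty set $C$. There are
$r\ge0$ and, for $j=1,\dots,r$, a strongly connected transition system $G_j$ with
a morphism $\mu_j\colon G_j\to G$, a nonempty set $C_j\subseteq C$ of status
opposite to that of $C$, and a duel $\Du_j$ over $G_j$ with colours in $C_j$.
Writing $P_j$ and $\lambda_j$ for the data of $\Du_j$, they satisfy:
\begin{enumerate}
\item $P_j\subseteq P$, and $\mu_j(\lambda_j(q))=\lambda(q)$ for all $q\in P_j$;
\item $\sum_{j:\,q\in P_j}z(C_j)\le z(C)$ for all $q\in P$;
\item if $C$ is rejecting (resp.\ accepting), then every positive (resp.\
negative) path of $G$ has a suffix that lifts to some $G_j$.
\end{enumerate}
\end{proposition}

For parity conditions, item~2 says that the sets $P_j$ are disjoint. By symmetry,
we assume throughout this subsection that $C$ is rejecting.

\Subject{The systems $G_j$}
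For a subgraph $H$ of Adam's graph, let $S(H)$ be the set of traces of its finite
paths, including the empty word. Call $H$ \emph{favourable} if it is strongly
connected and its set of colours is accepting. Let $S_1,\dots,S_r$ be the
distinct inclusion-maximal sets among the $S(H)$ with $H$ favourable. We take for
$G_j$ the Fischer cover~\cite{Fis75} of $S_j$. Appendix~\ref{app:structure}
recalls its construction.

\begin{lemma}\label{lem:cover}
There is a strongly connected transition system $G_j$ with a morphism
$\mu_j\colon G_j\to G$ and the following properties.
\begin{itemize}
\item[(a)] Each vertex $p$ is a set of finite paths of $G$, namely the set of
images of the finite paths from $p$. The union of these sets is $S_j$. For each
edge $e\in p$, the lift of $e$ from $p$ leads to $e^{-1}p$.
\item[(b)] There is a word $s_j\in S_j$ such that $o_j:=s_j^{-1}S_j$ is a vertex,
and every path of $G_j$ whose image ends with $s_j$ ends in $o_j$.
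\end{itemize}
\end{lemma}

We regard vertices of different systems $G_j$ as distinct.

\Subject{Closed pairs}
We now let Eve keep track of a vertex of some $G_j$. It is essential that Adam
does not keep track of one.

Let $U$ be a set of pairs $(x,p)$, where $x\in X$ and $p$ is a vertex of some
$G_j$ with $\mu_j(p)=\lambda(\st(x))$. Put $\st(x,p)=\st(x)$. Let $W\subseteq Y$
satisfy $\st(W)=\st(U)\neq\emptyset$. A \emph{move} consists of $(x,p)\in U$ and
$y\in W$ of the same state, together with an edge $e\in p$. If
$\out(x,y,e)=(c,x',y')$, the move gives the two edges
\[
 (x,p)\xrightarrow{e,c}(x',e^{-1}p)
 \qquad\text{and}\qquad
 y\xrightarrow{e,c}y'.
\]
The pair $(U,W)$ is \emph{closed} if, for all moves, these edges end in $U$ and
$W$ respectively. We then view $U$ and $W$ as graphs with these edges. They have
no dead ends, and they have the same set of colours, written $\col(U,W)$. The
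graph $W$ is a subgraph of Adam's graph, and $U$ projects into Eve's graph. Let
$U_j$ be the part of $U$ whose second components lie in $G_j$, and let
$J(U)=\{j\mid U_j\ne\emptyset\}$. No edge leaves $U_j$. We make three
observations about a closed pair.

\begin{itemize}
\item[(O1)] Let $(x,p)\in U$ and $y\in W$ have the same state, and let $u\in p$.
Performing successive moves gives paths with trace $u$ from $(x,p)$ and from $y$,
which end in vertices of the same state. As $G_j$ is strongly connected, for
$j\in J(U)$ every vertex of $G_j$ occurs in $U_j$, and so $S_j\subseteq S(W)$.
\item[(O2)] If $W$ is favourable, then $S(W)=S_j$ for all $j\in J(U)$, by (O1)
and the maximality of $S_j$. In particular, $J(U)$ is a singleton.
\item[(O3)] If $U'\subseteq U$ is nonempty and no edge leaves it, then
$(U',\{y\in W\mid\st(y)\in\st(U')\})$ is closed. We call this pair the
\emph{restriction} to $U'$. Its colours are those of the edges of $U$ inside
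$U'$. The restriction to a nonempty $W'\subseteq W$ that no edge leaves is
defined symmetrically, and is closed too.
\end{itemize}

\begin{lemma}\label{lem:colours}
If $(U,W)$ is closed and $U_j$ is strongly connected, then the set of colours of
$U_j$ is accepting.
\end{lemma}

The proof, in Appendix~\ref{app:structure}, finds one trace along which both
$U_j$ and a favourable graph for $S_j$ can be traversed completely, infinitely
often. Conditions (A) and (E) then transfer acceptance from one graph to the
other.

The next lemma separates the states used for different indices $j$.

\begin{lemma}[Separation]\label{lem:separation}
Let $(U,W)$ be closed. There are closed pairs $(U^j,W^j)$ for $j\in J(U)$, with
$U^j\subseteq U_j$ and $W^j\subseteq W$, such that each $W^j$ is favourable and,
for every state $q$,
\[
 \sum_{j:\;q\in\st(W^j)} z\big(\col(U^j,W^j)\big)\;\le\; z\big(\col(U,W)\big).
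\]
\end{lemma}

\begin{proof}
We use induction on $|U|+|W|$. A restriction has no new colours, so by
Lemma~\ref{lem:z} it does not increase the right-hand side. We apply the first of
the following cases that holds.

\emph{Case 1: some nonempty $U_j$ is not strongly connected.} Replace $U_j$ by
one of its bottom components, and restrict to the resulting subset of $U$. This
pair is smaller and has the same set of indices, so the induction hypothesis
applies.

\emph{Case 2: $W$ is not strongly connected.} Let $(U',W')$ be the restriction to
a bottom component $W'$ of $W$. Let $U''$ be the union of the $U_j$ with
$j\notin J(U')$. Since $U'$ contains every vertex of $U$ whose state is in
$\st(W')$, the sets $\st(U'')$ and $\st(W')$ are disjoint. Apply the induction
hypothesis to $(U',W')$ and, if $U''\neq\emptyset$, to the restriction to $U''$.
Both pairs are smaller, as $W'\ne W$ and $U''\ne U$. Each index of $J(U)$ occurs
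in exactly one of them, and each state in at most one. This gives the inequality.

\emph{Case 3: $\col(U,W)$ is accepting.} Then $W$ is favourable, so $J(U)$ is a
singleton by (O2). The pair $(U,W)$ itself is as required.

\emph{Case 4: $\col(U,W)$ is rejecting.} By Lemma~\ref{lem:colours}, we can
assign each $j\in J(U)$ to a child of $\col(U,W)$ that contains the colours of
$U_j$. For each child $D$ that is used, restrict to the union of the $U_j$
assigned to $D$. This pair has its colours in $D$, which is a proper subset of
$\col(U,W)$. So the union is not all of $U$, and the pair is smaller. By
induction and Lemma~\ref{lem:z}, its indices contribute at most $z(D)$ to the sum
for any $q$. Finally, the numbers $z(D)$ add up to at most $z(\col(U,W))$.
\end{proof}

It remains to separate the states used for different vertices of one system
$G_j$.

\begin{lemma}[Alignment]\label{lem:alignment}
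Let $(U,W)$ be closed, with $W$ favourable and $J(U)=\{j\}$. There is a duel
$\Du_j$ over $G_j$ with colours in $\col(U,W)$, such that $P_j\subseteq\st(W)$
and $\mu_j(\lambda_j(q))=\lambda(q)$ for all $q\in P_j$.
\end{lemma}

\begin{proof}
For $y\in W$, let $K(y)$ be the set of traces of the finite paths of $W$ from
$y$. By (O1),
\begin{equation}\label{eq:incl}
 p\subseteq K(y)\qquad
 \text{whenever $(x,p)\in U$ and $y\in W$ have the same state.}
\end{equation}
Call such $(x,p)$ and $y$ \emph{partners} if $p=K(y)$. Let $X_j\subseteq U$ and
$Y_j\subseteq W$ be the sets of vertices that have a partner, and let
$P_j=\st(X_j)=\st(Y_j)$.

\emph{The state determines the vertex of $G_j$.} Suppose that $(x,p),y$ and
$(\tilde x,\tilde p),\tilde y$ are two pairs of partners of the same state $q$.
By~\eqref{eq:incl},
\[
 p\subseteq K(\tilde y)=\tilde p\subseteq K(y)=p .
\]
So we may define $\lambda_j(q)=p$, and then $\mu_j(\lambda_j(q))=\lambda(q)$. It
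also follows that any elements of $X_j$ and $Y_j$ of the same state are partners.

\emph{Moves preserve partnership.} Suppose that a move on $e$ leads from partners
$(x,p),y$ to $(x',e^{-1}p),y'$. Then $eK(y')\subseteq K(y)=p$, so
$K(y')\subseteq e^{-1}p$. The reverse inclusion is~\eqref{eq:incl}.

\emph{Partners exist.} Take any $(x,p)\in U$ and $y\in W$ of the same state. As
$G_j$ is strongly connected, some $u\in p$ ends with $s_j$. The moves along $u$
lead to vertices $(x',o_j)$ and $y'$. By (O2) we have
$s_jK(y')\subseteq S(W)=S_j$, that is, $K(y')\subseteq o_j$. So these vertices
are partners, by~\eqref{eq:incl}.

The edges of $G_j$ leaving $p$ correspond to the edges $e\in p$. Hence the moves
define an outcome function on $X_j$ and $Y_j$ over $G_j$. The image of
$\lambda_j$ is nonempty and closed under edges, so $\lambda_j$ is onto. The two
new graphs map into those of $\Du$, preserving colours and the signs of traces.
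Therefore (E) and (A) hold.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
If $r>0$, let $U$ consist of all pairs $(x,p)$ with $p$ in some $G_j$ and
$\mu_j(p)=\lambda(\st(x))$, and let $W=\{y\in Y\mid\st(y)\in\st(U)\}$. This pair
is closed, and $J(U)=\{1,\dots,r\}$ because $\lambda$ and $\st$ are onto. Apply
Lemma~\ref{lem:separation}, put $C_j=\col(U^j,W^j)$, and apply
Lemma~\ref{lem:alignment} to each $(U^j,W^j)$. This gives items~1 and~2.

For item~3, let $\pi$ be a positive path of $G$. Choose $x\in X$ and $y\in Y$ of
a common state that $\lambda$ maps to the first vertex of $\pi$, and follow the
outcomes along $\pi$. This gives paths in Eve's and in Adam's graph with the same
colours, which are accepting by (E). The edges that the second path uses
infinitely often form a favourable graph. So there are an index $j$ and a suffix
$\pi'$ of $\pi$ all of whose prefixes lie in $S_j$. Each of these prefixes lifts
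to $G_j$. As $G_j$ is finite, infinitely many of them lift from the same vertex.
As $G_j$ is deterministic, $\pi'$ lifts from that vertex.
\end{proof}

\subsection{Assembling the Layers}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Start with the triple $(R,\Du,\Gamma)$ given by Lemma~\ref{lem:initial}. Apply
Proposition~\ref{prop:step} to it, and recursively to all resulting triples
$(G_j,\Du_j,C_j)$. The colour sets strictly decrease, so this process terminates.
Choose $h$ even if $\Gamma$ is accepting and odd otherwise. For a parity
condition, take $h=\min\Gamma$. Let $T_{h+t}$ be the disjoint union of the
systems obtained at depth $t$, with the morphisms $\mu_j$. The initial vertex of
$T_h=R$ is $L(\A)$.

\emph{Language.} The colour set $C$ of a triple in layer $i$ is accepting exactly
when $i$ is even. By item~3, the maximal paths of even layers are positive and
those of odd layers are negative. A witness for $w$ is positive exactly when
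$w\in L(\A)$. So the layered automaton is consistent and recognises $L(\A)$. In
the parity case, $\min C$ strictly increases at each step, so $h\le i\le\min C$
and $i\in\Gamma$.

For a node $p$, let $Q_p$ be the set of states mapped to $p$ in the duel of its
triple. These sets are nonempty, and they are disjoint for distinct nodes of the
same triple. By item~1, the set of a child is contained in that of its parent.

\emph{Leaves.} Let $p$ be a node of a triple with colour set $C$, and let
$q\in Q_p$. We claim that at most $z(C)$ leaves $\ell$ descending from $p$ have
$q\in Q_\ell$. This is clear if $p$ is a leaf. Otherwise, the children of $p$
whose sets contain $q$ are the nodes $\lambda_j(q)$ with $q\in P_j$, and the
claim follows by induction and item~2. Each state belongs to the set of at most
one root, and each leaf has a nonempty set. So there are at most $n\,z(\Gamma)$
leaves.

\emph{Width.} The blocks outside $T_h$ are exactly the systems $G_j$. If $p$ is a
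child of $v$, then $Q_v$ contains $Q_p$ and $b(p)$ further nonempty sets, all
pairwise disjoint. Thus $b(p)\le|Q_v|-|Q_p|$, and the sum along a branch is at
most $n-1$.
\end{proof}

\section{Determinisation of Alternating GFG Automata}\label{sec:det}

It remains to determinise consistent layered automata. We give two constructions.
In both, the least priority that a run sees infinitely often is the layer of a
witness for the input.

\subsection{Parity Automata}

\begin{theorem}\label{thm:parity}
Every alternating GFG parity automaton with $n$ states is equivalent to a
deterministic parity automaton with at most $2^n-1$ states, over the same set of
priorities.
\end{theorem}

Since $z(\F)=1$, this follows from Theorem~\ref{thm:structure} and the next
lemma.

\begin{lemma}\label{lem:subset}
A consistent layered automaton with $m$ leaves is equivalent to a deterministic
parity automaton with at most $2^m-1$ states, whose priorities are indices of
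layers.
\end{lemma}

\begin{proof}
The states are the nonempty sets $B$ of leaves. The initial state is the set of
leaves descending from the initial root. Write $\widehat B$ for the set of
ancestors of elements of $B$. On a letter $a$, form the set
$M=\widehat B\cdot a$, which is nonempty and closed under taking parents. A
\emph{tip} is a node of $M$ with no child in $M$. The automaton moves to the set
$B'$ of all leaves descending from tips, and emits the least index of a layer
that contains a tip. Thus $\widehat{B'}$ consists of $M$ and the descendants of
the tips.

Let $B_0,B_1,\dots$ be the run on $w=a_0a_1\cdots$, and let $i$ be the least
priority that it emits infinitely often. The only root in $\widehat{B_t}$ is the
vertex reached by $T_h$ after $t$ letters. Let $N_t$ be the set of nodes of
$\widehat{B_t}$ in layer $i$. Eventually no tip lies in a layer of index less
than $i$, and from then on $N_{t+1}=N_t\cdot a_t$. So $|N_t|$ is eventually
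constant, and from then on $a_t$ maps $N_t$ bijectively to $N_{t+1}$. These sets
therefore split into finitely many infinite paths of $T_i$. One of them, say
$\pi$, is at a tip infinitely often.

Suppose that a suffix of $\pi$ lifts to $T_{i+1}$. The next time $\pi$ is at a
tip, the current node of the lift belongs to $\widehat{B_t}$. After that it
belongs to $M$ at every step, so $\pi$ is never at a tip again. This is a
contradiction. Hence $\pi$ is a witness for $w$, and $w$ is in the language
exactly when $i$ is even.
\end{proof}

\subsection{Arbitrary Muller Conditions}

\begin{theorem}\label{thm:muller}
Every alternating GFG automaton with $n$ states and Muller condition $\F$ is
equivalent to a deterministic parity automaton with at most $z(\F)\,n\,2^{n-1}$
states. In particular, $k!\,n\,2^{n-1}$ states suffice for Rabin and Streett
automata with $k$ pairs, and for Emerson--Lei automata with $k$ colours.
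\end{theorem}

Lemma~\ref{lem:subset} would only give $2^{nz(\F)}$ states, which can be doubly
exponential. We use the width instead, and explore one block at a time.

Fix a linear order on the nodes, and a cyclic order on the blocks of each layer.
A \emph{cursor} at a non-leaf node $v$ is a pair $(p,B)$, where $B$ is a set of
children of $v$ lying in one block and $p\in B$. We say that it \emph{points to}
$p$. A leaf has the single cursor $\bot$. If $v\cdot a$ is defined, a cursor at
$v$ is \emph{updated} to a cursor at $v\cdot a$ by the first of the following
rules that applies.
\begin{enumerate}
\item If the cursor is $(p,B)$ and $p\cdot a$ is defined, it becomes
$(p\cdot a,B\cdot a)$.
\item If the cursor is $(p,B)$ and $B\cdot a\ne\emptyset$, it becomes
$(\min(B\cdot a),B\cdot a)$.
\item If $v\cdot a$ is a leaf, the cursor becomes $\bot$. Otherwise it becomes
$(\min B',B')$, where $B'$ is the set of all children of $v\cdot a$ in the next
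block that contains one. The cyclic search for this block starts just after the
block of $B$, or at a fixed block if the cursor was $\bot$.
\end{enumerate}
An update by rule~2 or rule~3 is a \emph{failure}.

\begin{lemma}\label{lem:cursor}
If a cursor is updated along an infinite path $\pi$ and fails infinitely often,
then $\pi$ is maximal.
\end{lemma}

\begin{proof}
Rule~1 does not increase $|B|$ and rule~2 decreases it, so rule~3 is used
infinitely often. Suppose that a suffix of $\pi$ lifts to the next layer. From
then on, the block of the lift always contains a child of the current node. So
rule~3 cannot skip this block, and eventually selects it. At that moment $B$
contains the current node of the lift, and it does so forever after. Hence rule~3
is never used again, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:muller}]
Take the layered automaton of Theorem~\ref{thm:structure}. A \emph{stack} is a
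branch $p_h,\dots,p_l$ from a root to a leaf, with a cursor at each $p_i$ that
points to $p_{i+1}$ if $i<l$. For a given branch, there are $2^{b(p_{i+1})}$
choices for the cursor at $p_i$. So there are at most $n\,z(\F)\cdot2^{n-1}$
stacks.

The stacks are the states of the deterministic automaton, which starts in any
stack on the initial root. On a letter $a$, let $i$ be the largest index for
which $p_i\cdot a$ is defined. Update the cursors at $p_h,\dots,p_i$. Exactly the
last of these updates is a failure. Complete the result to a stack in a fixed
way, and emit the priority $i$.

Let $i$ be the least priority emitted infinitely often on a word $w$. From some
point on, the node $p_i$ of the stack follows a path of $T_i$, and its cursor is
updated along this path and fails infinitely often. By Lemma~\ref{lem:cursor},
this path is a witness for $w$. So $i$ is even exactly when $w\in L(\A)$. The
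particular cases follow from Lemma~\ref{lem:z}.
\end{proof}

\subsection{Minimality of Layered Automata}

The converse of the parity case of Theorem~\ref{thm:structure} is due to Casares,
L\"oding and Walukiewicz. Appendix~\ref{app:det} gives a short proof for our
presentation.

\begin{proposition}[\cite{CLW26}]\label{prop:clw}
A consistent layered automaton with $m$ leaves is equivalent to an alternating
GFG parity automaton with $m$ states.
\end{proposition}

Together with Theorem~\ref{thm:structure}, this proves their minimality
conjecture.

\begin{corollary}\label{cor:minimal}
For every $\omega$-regular language $L$, the least number of states of an
alternating GFG parity automaton for $L$ equals the least number of leaves of a
consistent layered automaton for $L$.
\end{corollary}

\section{Lower Bounds}\label{sec:lower}

\subsection{GFG Automata vs.\ Deterministic Ones}

Let $\F$ be a Muller condition over $\Gamma$ with $\Gamma\in\F$. Let $\F^\dagger$
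be the condition over $\Gamma\cup\{\dagger\}$ with the same accepting sets, where
$\dagger$ is a new colour. The only child of $\Gamma\cup\{\dagger\}$ is $\Gamma$,
so $z(\F^\dagger)=z(\F)$. If $|\Gamma|=1$, then $\F^\dagger$ is the coB\"uchi
condition.

\begin{theorem}\label{thm:lower}
For every such $\F$ and every $n\ge2$, there is a nondeterministic GFG automaton
with $n$ states and condition $\F^\dagger$ for which every equivalent
deterministic parity automaton has at least $z(\F)(2^{n-1}-1)$ states. In
particular, GFG coB\"uchi automata with $n$ states may require $2^{n-1}-1$
deterministic states.
\end{theorem}

The language is a coloured version of the one used in~\cite{KS15} for a
$2^{\Omega(n)}$ bound. Our contribution is the sharper count. We use the
following theorem of~\cite{CCFL24}: every deterministic parity automaton over the
alphabet $\Gamma$ that recognises the $\F$-accepting sequences has at least
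$z(\F)$ states.

Consider four partial injections of $[n]=\{1,\dots,n\}$, acting on the right: the
identity, the transposition $(1\,2)$, the cycle $(1\,2\cdots n)$, and the
\emph{cut}, which is the identity restricted to $\{2,\dots,n\}$. A letter is a
pair $(f,c)$ of such a map and a colour of $\Gamma$. Given a word
$(f_0,c_0)(f_1,c_1)\cdots$, join the point $r\in[n]$ at time $t$ to the point
$rf_t$ at time $t+1$, if the latter is defined. The maximal chains are called
\emph{threads}. A thread is older than another if it starts earlier. Let $L$ be
the set of words that have an infinite thread and an $\F$-accepting sequence of
colours.

The automaton for $L$ has the states $[n]$. From $r$ on $(f,c)$, it moves to $rf$
with colour $c$ if $rf$ is defined, and otherwise to any state with colour
$\dagger$. It accepts only words of $L$. Whenever Eve has a choice, let her move
to an oldest current thread. If there is an infinite thread, only finitely many
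threads are at least as old as it, so she sees $\dagger$ finitely often. Hence
the automaton recognises $L$ and is GFG.

Let $\D$ be a deterministic parity automaton for $L$ with all states reachable.
Membership in $L$ does not depend on finite prefixes, so every state recognises
$L$. A cut-free word $u$ induces a permutation $\pi_u$ of $[n]$, and all
permutations arise in this way. A \emph{class} is a bottom component of $\D$
restricted to cut-free letters. For a state $s$ in a class, let $\Pi_s$ be the
group of permutations induced by the cut-free loops at $s$.

The groups of two states $s,s'$ of one class are conjugate. Indeed, if cut-free
words $u$ and $v$ lead from $s$ to $s'$ and back, then $v(uv)^{n!-1}$ also leads
back, and it induces $\pi_u^{-1}$.

\begin{lemma}\label{lem:index}
The class of $s$ has at least $z(\F)\cdot n!/|\Pi_s|$ states.
\end{lemma}

\begin{proof}
Let $s'$ be in the class, and let $v$ be a cut-free word from $s'$ to $s$. All
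cut-free words from $s$ to $s'$ induce permutations in the coset
$\Pi_s\pi_v^{-1}$. This assigns a coset to each state of the class, and every
coset is assigned to some state. The states with a given coset are closed under
the letters $(\mathrm{id},c)$. On these letters they form a deterministic parity
automaton for the $\F$-accepting sequences, so there are at least $z(\F)$ of
them.
\end{proof}

\begin{lemma}\label{lem:sizes}
For each $k$ with $1\le k<n$, some group $\Pi_s$ preserves a $k$-element subset
of $[n]$.
\end{lemma}

\begin{proof}
Suppose that this fails for $k$. Let $v$ lead from the initial state to a state
$s_0$ in a class. Given $s_t$, let the word $v_t$ consist of three parts: a
cut-free word that brings an oldest current thread of $vv_0\cdots v_{t-1}$ to the
point $1$, one cut, and a cut-free word that leads to a state $s_{t+1}$ in a
class. Every thread of $vv_0v_1\cdots$ is eventually cut.

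Let $R_0=[n]$, and let $R_{t+1}$ be the closure under $\Pi_{s_{t+1}}$ of the
image of $R_t$ under $v_t$. Then $|R_{t+1}|\ge|R_t|-1$ and $|R_{t+1}|\ne k$. So
$|R_t|>k$ for all $t$. By K\"onig's lemma, there are points $r_t\in R_t$ and
cut-free loops $u_t$ at $s_{t+1}$ such that $v_tu_t$ maps $r_t$ to $r_{t+1}$.

Let $\ell_t$ be a cut-free loop at $s_{t+1}$ that uses all cut-free transitions
of its class. By taking a power, we may assume that it induces the identity. The
runs of $\D$ on
\[
 v\,v_0\ell_0\,v_1\ell_1\cdots
 \qquad\text{and}\qquad
 v\,v_0\ell_0u_0\,v_1\ell_1u_1\cdots
\]
use the same transitions infinitely often. The first word has no infinite thread.
The second has one, and it contains every colour infinitely often, so it belongs
to $L$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a class and a state $s$ in it. Let $I$ be the set of those $j$ with
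$1\le j\le n/2$ for which $\Pi_s$ preserves a $j$-element set. By conjugacy, $I$
depends only on the class. We claim that
\[
 n!/|\Pi_s|\;\ge\;\sum_{j\in I}\binom nj .
\]
Assume that $I\ne\emptyset$, let $k=\max I$, and let $V$ be a preserved set of
size $k$. Then $\Pi_s$ is a subgroup of $\Sym(V)\times\Sym([n]\setminus V)$,
which has index $\binom nk$. This proves the claim if $I=\{k\}$.

Otherwise $\Pi_s$ also preserves a nonempty set of size less than $k$. This set
meets $V$ or $[n]\setminus V$ in a nonempty proper subset. Both of these sets
have at least $k$ elements, so preserving the subset multiplies the index by at
least $k$. The claim follows, as $k\binom nk\ge\sum_{j=1}^k\binom nj$.

By Lemma~\ref{lem:sizes}, each $j$ with $1\le j\le n/2$ belongs to the set $I$ of
some class. Classes are disjoint, so by Lemma~\ref{lem:index} the number of
states of $\D$ is at least
$z(\F)\sum_{1\le j\le n/2}\binom nj\ge z(\F)(2^{n-1}-1)$.
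\end{proof}

\begin{remark}
The Streett condition with $k\ge1$ pairs of singletons over $2k$ distinct colours
has $z(\F)=k!$, and then $\F^\dagger$ is a Streett condition with $k+1$ pairs. So
for Streett automata with $k\ge2$ pairs, the worst-case cost of determinisation
into parity automata lies between $(k-1)!\,(2^{n-1}-1)$ and $k!\,n\,2^{n-1}$. By
duality, the same holds for alternating GFG Rabin automata.
\end{remark}

\subsection{Half-GFG Automata vs.\ Deterministic Ones}

Our upper bounds use the online strategies of both players. We now show that one
of them is not enough.

\begin{theorem}\label{thm:half}
For every $m\ge2$, there is an alternating $\exists$-GFG coB\"uchi automaton of
size $O(m)$ over four letters for which every equivalent deterministic Muller
automaton has more than $2^{2^{m-1}}$ states.
\end{theorem}

As in the classical lower bound for alternation~\cite{CKS81}, we force a
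deterministic automaton to store an exponentially long list. The additional point
is that Eve can predict, from the past, which item of the list will be queried.

The alphabet is $\{0,1,\#,\$\}$. An \emph{entry} is a word $\#xy$ with a
\emph{key} $x\in\{0,1\}^m$ and a \emph{value} $y\in\{0,1\}^m$. A \emph{table} $t$
is a nonempty finite sequence of entries. We write $t(x)$ for the value of its
last entry with key $x$, if there is one. A word is \emph{well formed} if it has
the shape
\[
 t_0\,\$x_0\;t_1\,\$x_1\;t_2\,\$x_2\cdots
\]
with tables $t_i$ and $x_i\in\{0,1\}^m$. The index $i$ is \emph{correct} if
$t_i(x_i)=x_{i+1}$. Let $L_m$ be the set of well-formed words in which all but
finitely many indices are correct. The theorem follows from the next two lemmas.

\begin{lemma}
$L_m$ is recognised by an alternating $\exists$-GFG coB\"uchi automaton of size
$O(m)$.
\end{lemma}

\begin{proof}
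Adam initially chooses between a deterministic check of well-formedness, with
$O(m)$ states, and the main component. It suffices to describe the latter on
well-formed words. At the start of a table $t_i$, if no test is running, Adam may
start a \emph{test} of $i$. The test has a register, which is initially empty and
can hold a position $j\le m$ and a bit. At the start of each entry $\#xy$ of
$t_i$, Eve announces either ``$x=x_i$'' or ``$x\ne x_i$'', and Adam may dispute
this.
\begin{itemize}
\item In a dispute, the player who maintains that $x\ne x_i$ selects a position
$j$ while $x$ is being read. That player wins the test exactly when
$x[j]\ne x_i[j]$. The automaton ignores the remaining entries and checks this
after the next $\$$.
\item After an undisputed ``$x=x_i$'', Adam selects a position $j$ while $y$ is
being read, and the register is overwritten with $(j,y[j])$.
\item After an undisputed ``$x\ne x_i$'', the register is unchanged.
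\end{itemize}
If the table ends without a dispute, Eve wins the test exactly when the register
holds a pair $(j,b)$ with $x_{i+1}[j]=b$. A transition on which Eve loses a test
has priority $1$, and all other transitions of the main component have priority
$2$.

Besides a finite control, the automaton holds only one number at a time, and this
number is at most $2m$. It counts up while a position is being selected, the old
register being no longer needed. It keeps $j$ while waiting, and counts down to
find position $j$ after a $\$$. So there are $O(m)$ states, and the transition
formulas have constant size.

Let $w\notin L_m$ be well formed. Knowing $w$, Adam wins the test of any
incorrect index $i$. He disputes the first false announcement, if there is one,
and wins that dispute. Whenever he selects a position in a value $y\ne x_{i+1}$,
he takes one where the two words differ. Every test ends, so he can win
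infinitely many tests, and $w$ is rejected.

Now let Eve play each test of $i$ as if $x_i$ were $t_{i-1}(x_{i-1})$, and
arbitrarily if this is undefined. This strategy is online. It wins the test
whenever $i-1$ and $i$ are both correct, so on a word of $L_m$ she loses only
finitely many tests. Hence the automaton recognises $L_m$ and is $\exists$-GFG.
\end{proof}

\begin{lemma}
Every deterministic Muller automaton for $L_m$ has more than $2^{2^{m-1}}$
states.
\end{lemma}

\begin{proof}
Let $N=2^m$, and suppose that $\D$ recognises $L_m$ with at most $2^{N/2}$
states. The \emph{entry graph} has the states of $\D$ as vertices. For each state
and each entry, it has an edge to the state reached by reading that entry.

We construct states $s_i$, sets $V_i\subseteq\{0,1\}^m$ with $|V_i|\ge N/2$, and
words $x_i\in V_i$. Let $s_0$ be the initial state and $V_0=\{0,1\}^m$. Given
$s_i$ and $V_i$, choose a table $g_i$ that leads from $s_i$ into a bottom
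component of the entry graph and then traverses all edges of that component. For
$f\colon V_i\to\{0,1\}^m$, let $\langle f\rangle$ list the entries $\#xf(x)$ for
$x\in V_i$. There is a set $\Phi_i$ of at least
\[
 N^{|V_i|}/2^{N/2}\;\ge\;(N/2)^{|V_i|}
\]
functions $f$ for which $g_i\langle f\rangle$ leads from $s_i$ to one and the
same state. We have
$|\Phi_i|\le\prod_{x\in V_i}|\{f(x)\mid f\in\Phi_i\}|$. So for some $x_i\in V_i$,
the set $V_{i+1}=\{f(x_i)\mid f\in\Phi_i\}$ has at least $N/2$ elements. Let
$s_{i+1}$ be the state reached from $s_i$ on $g_i\langle f\rangle\$x_i$, for
$f\in\Phi_i$. The set of transitions used on this word does not depend on
$f\in\Phi_i$, because every transition used on $\langle f\rangle$ was already
used on $g_i$.

Since $x_{i+1}\in V_{i+1}$ and $|V_{i+1}|\ge2$, there are $f_i,f_i'\in\Phi_i$
with $f_i(x_i)=x_{i+1}\ne f_i'(x_i)$. In the concatenation of the words
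$g_i\langle f_i\rangle\$x_i$, every index is correct. In the concatenation of the
words $g_i\langle f'_i\rangle\$x_i$, none is. Yet the two runs of $\D$ use the
same transitions infinitely often, a contradiction.
\end{proof}

\section{Conclusions}

The worst-case cost of determinising an alternating GFG parity automaton with $n$
states lies between $2^{n-1}-1$ and $2^n-1$. Up to a factor of about two, it is
already reached by nondeterministic coB\"uchi automata. A stronger acceptance
condition multiplies the cost by the number of leaves of its Zielonka tree, up to
a factor $O(n)$. A second exponential appears once one of the players is allowed
to know the future.

The exact value in the parity case remains open, as does the need for the factor
$n$ in Theorem~\ref{thm:muller}. Our results also concern only the number of
states. The proof of Theorem~\ref{thm:structure} starts from GFG strategies,
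which may be large, and we do not know whether the layered automaton can be
computed in polynomial time from a parity automaton that is promised to be GFG.

\appendix

\section{Appendix of Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:z}]
We prove monotonicity by induction on $|C|$. If $C'$ and $C$ have different
statuses, then $C'$ lies in a child $D$ of $C$, and $z(C')\le z(D)\le z(C)$.
Suppose that they have the same status. If $C'$ has no child, then
$z(C')=1\le z(C)$. Otherwise, assign each child of $C'$ to a child of $C$ that
contains it. Consider a child $D$ of $C$ that is used. If $C'\cap D$ has the
status of $D$, then it is the only set assigned to $D$. If not, the sets assigned
to $D$ are children of $C'\cap D$. In both cases their $z$-values add up to at
most $z(C'\cap D)$, which is at most $z(D)$ by induction. Summing over $D$ gives
$z(C')\le z(C)$.

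For a parity condition, every set has at most one child, so $z(\F)=1$. In
general, the children $D$ of $C$ form an antichain, and the LYM inequality gives
$\sum_D|D|!\,(|C|-|D|)!\le|C|!$. Hence $z(C)\le|C|!$ by induction.

For a Rabin condition, rejecting sets are closed under union, so an accepting set
has at most one child. It therefore suffices to show that a rejecting set $C$
that meets at most $j$ of the sets $F_i$ has $z(C)\le j!$. If $j=0$, then $C$ has
no child. Otherwise each child has the form $C\setminus E_i$ for some $i$ with
$C\cap F_i\ne\emptyset$, so there are at most $j$ children. The child of
$C\setminus E_i$, if there is one, is rejecting and avoids $E_i$, so it avoids
$F_i$. By induction, $z(C\setminus E_i)\le(j-1)!$, as required. Complementing a
condition does not change $z$, which gives the Streett case.
\end{proof}

\section{Appendix of Section~\ref{sec:structure}}\label{app:structure}

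\begin{proof}[Proof of Lemma~\ref{lem:initial}]
Let $\sigma$ and $\tau$ be online strategies of Eve and Adam that witness
GFGness, with finite memories $M_\sigma$ and $M_\tau$. Call
$(q,m)\in Q\times M_\sigma$ \emph{good} if every play from $q$ on a word of
$L(\A^q)$, in which Eve follows $\sigma$ from memory $m$, is accepting. Call
$(q,m)\in Q\times M_\tau$ \emph{good} if every play from $q$ on a word outside
$L(\A^q)$, in which Adam follows $\tau$ from memory $m$, is rejecting.

Let $P$ be the set of states $q$ that occur in good pairs of both kinds and for
which $L(\A^q)$ is a residual of $L(\A)$. Put $\lambda(q)=L(\A^q)$. Let $X$ and
$Y$ be the sets of good pairs of the two kinds with state in $P$, and let $\st$
be the first projection.

Let $x\in X$ and $y\in Y$ have the same state $q$, and let $e$ be the edge of $R$
from $\lambda(q)$ labelled by $a$. Playing one round on $a$, with $\sigma$ from
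$x$ and $\tau$ from $y$, gives a colour $c$ and pairs $x',y'$ with a common state
$q'$. We set $\out(x,y,e)=(c,x',y')$. Acceptance does not depend on the first
colour. So $\sigma$ from $x'$ makes all plays on words of $a^{-1}L(\A^q)$
accepting, and $\tau$ from $y'$ makes all plays on the other words rejecting.
Hence $L(\A^{q'})=a^{-1}L(\A^q)$, the pairs $x'$ and $y'$ are good, and
$q'\in P$.

We have $\iota\in P$, and the image of $\lambda$ is closed under edges, so
$\lambda$ is onto. An infinite path of Eve's graph from a vertex of state $q$
comes from a play in which Eve follows $\sigma$. Its trace is positive exactly
when its word belongs to $L(\A^q)$. This gives (E), and (A) is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Write $S=S_j=S(H)$, with $H$ strongly connected. The set $S$ is closed under
taking factors, and for all $u,u'\in S$ there is a word $t$ with $utu'\in S$. For
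nonempty $u\in S$, the set $u^{-1}S$ depends only on the set of endpoints of the
paths of $H$ with trace $u$. So there are finitely many such sets. Choose a
nonempty $s=s_j\in S$ for which $s^{-1}S$ is inclusion-minimal. If $us\in S$,
then $(us)^{-1}S\subseteq s^{-1}S$, and therefore
\begin{equation}\label{eq:sync}
 (us)^{-1}S=s^{-1}S .
\end{equation}

The vertices of $G_j$ are the sets $p=(sv)^{-1}S$ with $sv\in S$. Such a set
contains a nonempty path, and all its nonempty paths start at the last vertex of
$sv$. Let $\mu_j(p)$ be this vertex. For each edge $e\in p$, add an edge from $p$
to $e^{-1}p$, labelled by the letter of $e$. Since $G$ is a transition system, so
is $G_j$, and $\mu_j$ is a morphism. The images of the finite paths from $p$ are
exactly the elements of $p$.

Every vertex is a subset of $S$, and every $u\in S$ lies in a vertex, because
$stu\in S$ for some $t$. This proves (a), and (b) is~\eqref{eq:sync}. Every
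vertex is reachable from $o_j=s^{-1}S$. Conversely, if $sv\in S$, then
$svts\in S$ for some $t$, and $ts$ leads from $(sv)^{-1}S$ back to $o_j$. So
$G_j$ is strongly connected.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:colours}]
Let $\xi_1,\dots,\xi_l$ be the vertices of $U_j$ with second component $o_j$. By
(O1), $l\ge1$. Call the image of a path of $G_j$ from $o_j$ to $o_j$ a
\emph{loop}. By (O1), every loop is the trace of a path from each $\xi_i$, and
every such path ends in some $\xi_{i'}$.

We first find a loop $u$ such that, from each $\xi_i$, some path with trace $u$
uses all edges of $U_j$. Start with the empty loop, and suppose that $u$ already
works for $\xi_1,\dots,\xi_{i-1}$. Follow a path with trace $u$ from $\xi_i$, and
continue with a closed walk through all edges of $U_j$. Let $u'$ be the trace of
this walk, which is a loop. Then $uu'$ works for $\xi_i$. It also works for the
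earlier vertices, since their paths can be extended along $u'$.

Now let $H$ be a favourable graph with $S(H)=S_j$. As $u\in o_j$, we have
$s_ju\in S_j$. Extend a path of $H$ with trace $s_ju$ to a closed walk through
all edges of $H$, and let $s_juv$ be its trace. Repeating this walk gives an
accepting path of Adam's graph. By (A), its trace $(s_juv)^\omega$ is positive,
and hence so is the suffix $(uvs_j)^\omega$.

Since $s_juvs_j\in S_j$, we have $uvs_j\in o_j$. As $u$ is a loop, it follows
that $vs_j\in o_j$, and $vs_j$ is a loop by Lemma~\ref{lem:cover}(b). By the
choice of $u$, there is a path of $U_j$ with trace $(uvs_j)^\omega$ that uses
every edge of $U_j$ infinitely often. Its projection to Eve's graph is accepting
by (E). So the set of colours of $U_j$ is accepting.
\end{proof}

\section{Appendix of Section~\ref{sec:det}}\label{app:det}

\begin{proof}[Proof of Proposition~\ref{prop:clw}]
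Let $\B$ be the layered automaton. The states of the alternating automaton are
the leaves of $\B$, and the initial state is a leaf descending from the initial
root. Given a leaf $\ell$ and a letter $a$, let $p$ be the deepest ancestor of
$\ell$ for which $p\cdot a$ is defined, and let $i$ be its layer. The formula
$\delta(\ell,a)$ combines the atoms $(i,\ell')$, for all leaves $\ell'$
descending from $p\cdot a$. It is their disjunction if $i$ is odd, and their
conjunction if $i$ is even.

Eve keeps a stack, as in the proof of Theorem~\ref{thm:muller}, whose branch ends
in the current state. In a round of odd priority, she updates the stack as in
that proof and moves to its leaf. In a round of even priority $i$, she updates
the cursors in the layers of index less than $i$, and chooses the remaining
cursors to match the leaf selected by Adam. This strategy is online.

Suppose that the least priority $i$ seen infinitely often in a resulting play is
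odd. Then the cursor in layer $i$ is eventually updated along a path, and it
fails infinitely often. By Lemma~\ref{lem:cursor}, the word has a witness in an
odd layer, so it is not in $L(\B)$. Thus Eve makes all plays on words of $L(\B)$
accepting. Symmetrically, Adam has an online strategy that makes all plays on the
other words rejecting. So the automaton recognises $L(\B)$ and is GFG.
\end{proof}

\end{document}
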